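\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb{R}}

\title{Asymptotics of Order Types in the Tropical, Pattern-Avoiding and Degenerate Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allamigeon, Chen, Gaubert and Goaoc showed that the numbers of tropical and of real order types agree at first order, and left open whether their ratio is exponential. We determine the number of tropical order types to within an exponential factor, and prove that in every dimension $d\geq2$ its upper growth constant is strictly smaller than the real one. It follows that the Marcus--Tardos Theorem has no analogue for order types. The same method partly answers a question of Goaoc and Welzl: for a set of $n$ of density one, almost every planar order type on $n$ points either contains a given pattern or needs coordinates with $n^{\Omega(1)}$ bits. We also prove their conjecture that simple order types form a vanishing proportion of all order types.
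\end{abstract}

\section{Introduction}
The order type of a point sequence records the orientations of the simplices that it spans. Goodman and Pollack \cite{GP} and Alon \cite{A} showed that there are about $n^{d^2n}$ order types of $n$ points in $\R^d$. This number is still known only to within an exponential factor, which makes it hard to decide whether a given family contains many of the order types or few.

One such family consists of the tropical order types. These play the role for mean-payoff games that real order types play for linear programs, and Allamigeon, Chen, Gaubert and Goaoc \cite{ACGG} counted them in order to compare the two problems. They found agreement at first order, and noted that the ratio might still be exponential. Our main result is that the ratio is at most exponential for all $n$, and at least exponential outside a set of $n$ of arbitrarily small density.

We also treat two problems of Goaoc and Welzl \cite{GW}. They conjectured that few order types are in general position, and we prove this with an exponential bound. They also asked whether almost all order types contain every fixed pattern. We do not settle this question. We do show that the exceptions cannot be superexponentially rare, as they are for permutations, and that for almost all $n$ the exceptions with small coordinates are negligible.

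\section{Definitions and Preliminary Results}
Fix $d\geq2$ and put $D=d^2$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $d$ and on any fixed pattern under discussion. We identify $p\in\R^d$ with $(1,p)\in\R^{d+1}$, whose coordinates are indexed by $0,\ldots,d$.

\begin{defn}
The \emph{order type} of a sequence of $n$ distinct points of $\R^d$ is the map sending each $(d+1)$-tuple of indices to the sign of the corresponding determinant. It is \emph{simple} if no $d+1$ of the points lie on a hyperplane. Let $A_n$ be the number of order types on $n$ points, and $R_n$ the number of simple ones.
\end{defn}

Thus all our order types are labeled and realizable.

\begin{defn}
An order type \emph{contains} the order type $\tau$ if some of its points, taken in some order, have order type $\tau$. Otherwise it \emph{avoids} $\tau$.
\end{defn}

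\begin{defn}
For $p\in[n]$ and $j\in[d]$ choose a sign $s_{p,j}$ and a real exponent $a_{p,j}$, and put $a_{p,0}=0$. Assume that every square submatrix of $(a_{p,j})$ has a unique permutation of maximum weight. The points $(s_{p,1}t^{a_{p,1}},\ldots,s_{p,d}t^{a_{p,d}})$ then have the same simple order type for all large $t$. Order types of this form are called \emph{tropical}, and $T_n$ is their number.
\end{defn}

The hyperplanes spanned by a point sequence $P$ cut $\R^d$ into open convex \emph{cells}. Adding a point in different cells gives different order types, so we will need a supply of cells.

\begin{defn}
A sequence $P$ in general position is \emph{generic} if, for any pairwise disjoint $d$-subsets $S_1,\ldots,S_d$ of $P$, the hyperplanes that they span meet in exactly one point, and this point lies on no other spanned hyperplane. Such a point is a \emph{crossing} of $P$.
\end{defn}

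For example, four generic points in the plane have three crossings. The next proposition is a form of the counting argument in \cite{GP}.

\begin{prop}\label{cells}
Generic sequences are dense. For generic $P$, we may assign to each crossing $v$ two cells $c^+(v)$ and $c^-(v)$ with the following properties. Both have $v$ in their closure, they lie on opposite sides of each spanned hyperplane through $v$, and the maps $c^+$ and $c^-$ are injective.
\end{prop}
\begin{proof}
Genericity is the nonvanishing of finitely many polynomials, so it is enough to satisfy the conditions one at a time. Fix $S_1,\ldots,S_d$ and another $d$-set $X$, and consider the placements in which each $S_i$ lies in the hyperplane $x_i=0$. As $X$ is none of the $S_i$, Hall's Theorem lets us place the elements of $X$ at distinct standard basis vectors. So in a general such placement, $X$ is linearly independent and each $S_i$ spans its hyperplane. The crossing is then the origin, which is not in the affine hull of $X$.

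Now take a sufficiently general linear height function. Exactly $d$ spanned hyperplanes pass through a crossing $v$. One of the orthants that they form has $v$ as its unique lowest point, and the opposite orthant has $v$ as its unique highest point. Let $c^+(v)$ and $c^-(v)$ be the cells at $v$ in these two orthants. Then $v$ is the lowest point of the closure of $c^+(v)$ and the highest point of the closure of $c^-(v)$, so both maps are injective.
\end{proof}

For $n\geq D$ there are $n!/\big((n-D)!\,d!^{d+1}\big)$ crossings. Hence there is a constant $0<c_0\leq2^{-D}$ such that
\begin{equation}\label{step}
R_{n+1}\geq c_0n^DR_n\qquad\text{for all }n\geq1.
\end{equation}

\section{Old and New Results}
The starting point is the following estimate, whose upper bound comes from Warren's bound on sign patterns \cite{W}.

\begin{thm}[Goodman--Pollack \cite{GP}, Alon \cite{A}]\label{old}
For all $n$, $c^nn^{Dn}\leq R_n\leq A_n\leq C^nn^{Dn}$.
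\end{thm}

The lower bound of \cite{ACGG} for tropical order types is $T_n\geq c^n(n/\log n)^{Dn}$. We first remove the logarithm.

\begin{thm}\label{lowerbound}
For all $n$, $T_n\geq c^nn^{Dn}$. In particular, $T_n\geq c^nR_n$.
\end{thm}

Two of our upper bounds apply at those $n$ after which the sequence $R_n$ does not jump.

\begin{defn}
Let $K\geq2$. An integer $n$ is \emph{$K$-regular} if $R_{n+m}\leq(Kn^D)^mR_n$ for all $1\leq m\leq n$.
\end{defn}

\begin{prop}\label{regular}
At most $CN/\log K$ integers $n\leq N$ fail to be $K$-regular.
\end{prop}

In particular, the $n$ that are $(\log n)$-regular have density one. We can now state the main theorem.

\begin{thm}\label{mainthm}
For every $d\geq2$,
\[0<\limsup_{n\to\infty}\frac{T_n^{1/n}}{n^D}<\limsup_{n\to\infty}\frac{R_n^{1/n}}{n^D}<\infty.\]
Moreover, $T_n\leq n^Ce^{-cn/K}R_n$ for every $K$-regular $n\geq2$.
\end{thm}

So for every $\delta>0$ we have $T_n/R_n=e^{-\Theta(n)}$ outside a set of $n$ of upper density at most $\delta$.

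We turn to pattern avoidance. Goaoc and Welzl \cite{GW} asked whether the proportion of simple planar order types avoiding a fixed simple $\tau$ tends to $0$. This holds for convex position by the Erd\H{o}s--Szekeres Theorem, and they proved it for a triangle with a convex chain over one edge. Their motivation was the Marcus--Tardos Theorem \cite{MT}, by which the corresponding proportion of permutations is superexponentially small. For order types this stronger statement is false.

\begin{cor}\label{noMT}
For every $d\geq2$ there is a simple order type that, for all $n$, is avoided by at least $c^nR_n$ simple order types on $n$ points.
\end{cor}
\begin{proof}
By Theorem \ref{mainthm}, some simple order type is not tropical. Every tropical order type avoids it, so Theorem \ref{lowerbound} applies.
\end{proof}

In the other direction, we prove the following.

\begin{thm}\label{patternthm}
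Let $d=2$ and let $\tau$ be a simple order type. Let $n\geq2$ be $K$-regular, and let $b\geq1$. The number of simple order types on $n$ points that avoid $\tau$ and have a realization with integer coordinates of absolute value at most $2^b$ is at most
\[n^C\exp\left(-\frac{n}{(Kb)^C}\right)R_n.\]
\end{thm}

Some order types need exponentially many bits \cite{GPS}, but it is open whether most fit on a grid of polynomial size \cite{Car,GW,S}. By Theorem \ref{patternthm}, a positive answer to that question, even with $n^{o(1)}$ bits, would give a positive answer to the question on patterns along a set of $n$ of density one. Han, Kohayakawa, Sales and Stagni \cite{HKSS} earlier bounded the number of $\tau$-avoiding \emph{subsets} of a grid. Theorem \ref{patternthm} counts each order type only once.

Finally, Goaoc and Welzl \cite[Section 1.1]{GW} conjectured that simple order types are a small, and probably vanishing, proportion of all order types. We prove this with no exceptional $n$.

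\begin{thm}\label{simplethm}
For all $n$, $c^n\leq R_n/A_n\leq(2/3)^{\lfloor n/(d+3)\rfloor}$.
\end{thm}

A simple planar order type has at most $n$ symmetries \cite{GW}. So in the plane the upper bound also holds for unlabeled order types, with an extra factor of $n$.

\section{Proof of Theorem \ref{lowerbound}}
The construction of \cite{ACGG} adds one batch of points to one base configuration. We instead use random exponents in about $\log n$ batches, and bound the entropy of the resulting order type.

Adding a constant to a row of exponents changes no orientation, so in this section we allow $a_{p,0}\neq0$. The \emph{weight} of a term of a determinant is its exponent of $t$.

Put $\lambda=3d$ and $L=4(2\lambda+1)$. Let $\gamma_1=-\lambda$, $\gamma_d=\lambda$, and $\gamma_k=0$ for $1<k<d$. For each $j\in[d]$, fix an ordering $0=\pi_0,\pi_1,\ldots,\pi_d=j$ of the coordinates. For $k\in[d]$, let $w^{j,k}\in\R^{d+1}$ have entry $\gamma_k$ at $\pi_{k-1}$, entry $0$ at $\pi_k$, and entry $-2\lambda$ elsewhere.

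A \emph{kind} is a triple $(j,k,s)$ with $j,k\in[d]$ and $s\in\{\pm1\}^d$. Divide $[n]$ into consecutive generations $g=0,1,\ldots$, where generation $g$ has $2^g$ points of each kind. The last generation may be incomplete. A point of kind $(j,k,s)$ in generation $g$ gets the sign vector $s$ and the exponent vector
\[L^{-g}(w^{j,k}+\xi),\]
where the vectors $\xi$ of different points are independent and uniform in $[-1,1]^{d+1}$. Almost surely this defines a tropical order type.

Let $p$ be in generation $g+1$, and write $N=2^g$. Multiply all exponents by $L^g$, so that those of $p$ lie in $[-\frac14,\frac14]$. Put $y_j=a_{p,j}-a_{p,0}$. The vector $(y_1,\ldots,y_d)$ lies in $[-\frac12,\frac12]^d$ and has density at most $(L/2)^d$.

Fix $j$, and consider the determinant of $p,q_1,\ldots,q_d$, where $q_k$ is a point of generation $g$ and kind $(j,k,s_k)$. Ignore for a moment the vectors $\xi$ and the exponents of $p$. A term using an entry $-2\lambda$ has weight at most $-\lambda$. In any other term, $p$ uses some column $\pi_l$, and $q_k$ uses column $\pi_{k-1}$ for $k\leq l$ and column $\pi_k$ for $k>l$. This term has weight $\gamma_1+\cdots+\gamma_l$, which is $0$ for $l\in\{0,d\}$ and $-\lambda$ otherwise.

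The ignored quantities change each weight by at most $d+\frac14$. So the heaviest term is one of the two with $l\in\{0,d\}$. Only one of these uses the entry of $q_1$ in column $\pi_1$, so we may fix $s_1,\ldots,s_d$ in such a way that the two have opposite signs. The orientation of $p,q_1,\ldots,q_d$ then tells us whether $y_j$ is above or below
\[\eta(q_1)+\cdots+\eta(q_d),\qquad\text{where }\eta(q_k)=\xi_{\pi_k}(q_k)-\xi_{\pi_{k-1}}(q_k).\]
There are $N^d$ such sums. They cut $[-1,1]$ into intervals, and we let $I_j$ be the one containing $y_j$.

\begin{claim}
$\mathbb E\log(N^d|I_j|)\leq C$.
\end{claim}
\begin{proof}
Let $J\subseteq[-1,1]$ be an interval of length $u$, and let $X$ count the sums that lie in $J$. Each sum has density at least $c$ on $[-1,1]$, so $\mathbb EX\geq cuN^d$.

Disjoint tuples give independent sums, and at most $dN^{2d-1}$ ordered pairs of tuples intersect. Two distinct tuples differ in some position, and each $\eta$ has density at most $1$. Conditioning on the other positions, we see that both sums lie in $J$ with probability at most $u^2$. Hence $\operatorname{Var}X\leq\mathbb EX+dN^{2d-1}u^2$, and Chebyshev's inequality gives
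\[\mathbb P(X=0)\leq\frac{C}{uN^d}+\frac CN.\]
Since $y_j$ is independent of the sums, we may apply this to $[y_j-u,y_j]$ and $[y_j,y_j+u]$ for $u\leq\frac12$. We get $\mathbb P(N^d|I_j|>e^x)\leq Ce^{-x}+C/N$ for $0\leq x\leq d\log N$. As $|I_j|\leq2$, integrating over $x$ proves the claim.
\end{proof}

Let $Y_p$ be the list of the orientations used above, for all $j$. Given the exponents of all points before $p$, the observed value of $Y_p$ has probability at most $(L/2)^d\prod_j|I_j|$. So the conditional entropy of $Y_p$ given those exponents is at least $D\log N-C$. The earlier lists are functions of those exponents, and all the lists are functions of the order type. Writing $g(p)$ for the generation of $p$, the chain rule gives
\[\log T_n\geq\sum_{p=1}^n\left(D\log2^{g(p)}-C\right)\geq Dn\log n-Cn.\]
The last step holds because the sizes of the generations grow geometrically. This proves the theorem.

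The lists $Y_p$ depend only on which permutations have maximum weight. So the same argument removes the logarithm from the lower bound of \cite{ACGG} on coherent matching fields.

\section{Inserting Recognizable Points}
To show that a family of order types is small, we will add many points to its members in such a way that the added points can later be recognized. This is the idea of Kesten's pattern theorem for self-avoiding walks \cite{K}. It compares the family with $R_{n+m}$, and regularity is what brings the comparison back to $R_n$.

\begin{proof}[Proof of Proposition \ref{regular}]
Let $x_k=\log\big(R_{k+1}/(c_0k^DR_k)\big)$. Then $x_k\geq0$ by \eqref{step}, and $\sum_{k<2N}x_k\leq CN$ by Theorem \ref{old}. If $n$ is not $K$-regular then, since $c_02^D\leq1$, there is $m\leq n$ with
\[x_n+\cdots+x_{n+m-1}>m\log K.\]
Repeatedly take the least such $n\leq N$ that is not yet covered, and cover $[n,n+m)$. The intervals obtained are disjoint and lie in $[1,2N)$, so their total length is at most $CN/\log K$.
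\end{proof}

\begin{defn}
An \emph{$m$-extension} of a simple order type $\omega$ on $n$ points is a simple order type on $n+m+d+1$ points whose first $n$ points have order type $\omega$. We call the first $n$ points \emph{old}, the next $m$ points \emph{new}, and the last $d+1$ points \emph{markers}. A \emph{shuffle} of an extension interleaves the old and new points, keeping the order within each group and leaving the markers last.
\end{defn}

\begin{lemma}\label{insert}
Let $\mathcal S$ be a family of simple order types on $n$ points, and select at least $M^m$ different $m$-extensions of each member. Suppose that any shuffle of a selected extension determines the set of positions of its new points up to $Z$ possibilities. Then
\begin{equation}\label{raw}
|\mathcal S|\leq Z\left(\frac{m}{nM}\right)^mR_{n+m+d+1}.
\end{equation}
If $n$ is $K$-regular and $m+d+1\leq n$, then
\begin{equation}\label{cooked}
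\frac{|\mathcal S|}{R_n}\leq Z(Kn^D)^{d+1}\left(\frac{Kmn^{D-1}}{M}\right)^m.
\end{equation}
\end{lemma}
\begin{proof}
A shuffle and the positions of its new points determine the extension, and hence the member of $\mathcal S$. So $|\mathcal S|M^m\binom{n+m}{m}\leq ZR_{n+m+d+1}$. Now use $\binom{n+m}{m}\geq(n/m)^m$, and then the definition of regularity.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
We will show that every tropical configuration has $cn^D$ cells in which a new point nearly shares a coordinate ratio with an old point. No two old points do this, so such pairs can be recognized.

Let $n$ be large, and fix signs and exponents defining a tropical order type $\omega$ on $n$ points. We begin with a positive fraction statement in the style of B\'ar\'any and Valtr \cite{BV}.

\begin{lemma}\label{blocks}
After reordering the coordinates $0,\ldots,d$, there are disjoint sets $B_1,\ldots,B_{2d-1}$ of at least $cn$ points each with the following properties. All their points have the same sign vector. For each $j\in[d]$, the function $b_j(p)=a_{p,j}-a_{p,j-1}$ is smaller everywhere on $B_k$ than anywhere on $B_l$ whenever $k<l$.
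\end{lemma}
\begin{proof}
Take at least $2^{-d}n$ points with the same sign vector, and divide them into $\ell$ nearly equal sets, where $\ell$ is a large constant. Each function $p\mapsto a_{p,j}-a_{p,i}$ with $i\neq j$ is injective. Given such a function and two of our sets, keep the lower half of the set with the smaller median and the upper half of the other set. Do this for every function and every pair of sets. Each set still has at least $cn$ points, and each function now orders the sets linearly.

By repeated use of the Erd\H{o}s--Szekeres Theorem on monotone subsequences, there is a sequence of $2d-1$ sets along which every function is monotone. Write $i\prec j$ if $a_{p,j}-a_{p,i}$ increases along this sequence. This is a linear order, and we reorder the coordinates by it.
\end{proof}

Use this order of the coordinates, and change their signs so that the points of the $B_k$ become positive vectors. This multiplies all orientations by a common sign. For a positive vector $x$, write $\rho_j(x)=x_j/x_{j-1}$.

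We enlarge the sets so that they are easy to describe. For $k\neq d$, let $B_k$ consist of all positive points whose vector $(b_1,\ldots,b_d)$ lies in the smallest axis-parallel box containing those of the original $B_k$. Let $B_d$ consist of all positive points at which every $b_j$ is strictly between its values on $B_{d-1}$ and its values on $B_{d+1}$. The conclusion of Lemma \ref{blocks} still holds.

Until the choice of $m$ at the end of the proof, asymptotic notation refers to $t\to\infty$ with $\omega$ fixed. Multiply the coordinates of the points by factors $1+o(1)$ to get a generic realization $P$ of $\omega$. Then $\rho_j(p)\sim t^{b_j(p)}$ for the positive points $p$. Let $U$ be the set of positive vectors $x$ such that
\[\tfrac13\min_{q\in B_d}\rho_j(q)\leq\rho_j(x)\leq3\max_{q\in B_d}\rho_j(q)\qquad\text{for all }j\in[d].\]
A tuple $Q=(q_1,\ldots,q_d)$ has \emph{type $j$} if $q_j\in U$ and $q_i\in B_{d-j+i}$ for $i\neq j$. We call $q_j$ its \emph{pivot}.

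\begin{claim}\label{sign}
Uniformly over $x\in U$ and tuples $Q$ of type $j$, the number $(-1)^j\det(x,Q)$ is a positive multiple of
\[(1+o(1))\frac{\rho_j(x)}{\rho_j(q_j)}-(1+o(1)).\]
\end{claim}
\begin{proof}
We have $\det(x,Q)=\sum_{l=0}^d(-1)^lu_l$, where $u_l=\Delta_lx_l$ and $\Delta_l$ is the minor of $Q$ omitting column $l$. For $i<i'$ and $l<l'$, Lemma \ref{blocks} gives $q_{i,l'}q_{i',l}=o(q_{i,l}q_{i',l'})$. So each minor is asymptotic to its diagonal term:
\[\Delta_l\sim\prod_{i\leq l}q_{i,i-1}\prod_{i>l}q_{i,i}.\]
It follows that $u_l>0$ and $u_l/u_{l-1}\sim\rho_l(x)/\rho_l(q_l)$. This ratio tends to $\infty$ for $l<j$ and to $0$ for $l>j$. Hence $(-1)^j\det(x,Q)=(1+o(1))u_j-(1+o(1))u_{j-1}$, and we divide by $u_{j-1}$.
\end{proof}

A \emph{tail} is an element of $B_{d+1}\times\cdots\times B_{2d-1}$, so a tuple of type $1$ is a pivot followed by a tail. Say that $x,q\in U$ are \emph{linked} if $\det(x,q,H)$ takes both signs as $H$ ranges over the tails. By Claim \ref{sign}, for large $t$ the values of $\rho_1$ at linked points are within a factor $2$ of each other.

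\begin{claim}\label{many}
There are a constant $\theta=\theta(d)\in(0,1)$ and at least $2\theta n^D$ cells of $P$, each containing an open set of points of $U$ that are all linked to one point of $B_d$, which we call the \emph{parent} of the cell. Each point is the parent of at most $n^{D-1}$ of these cells.
\end{claim}
\begin{proof}
Fix a tail $H^0$. Choose pairwise disjoint tuples $Q_1,\ldots,Q_d$, where $Q_j$ has type $j$ and pivot $q^{(j)}\in B_d$, and the tail of $Q_1$ is not $H^0$. Since $d\geq2$, there are at least $cn^D$ choices. They give different crossings, because $P$ is generic.

Consider the box in $U$ given by $\frac12\leq\rho_j(x)/\rho_j(q^{(j)})\leq2$ for all $j$. By Claim \ref{sign}, $\det(x,Q_j)$ has opposite signs on the two faces of this box where $\rho_j$ is extreme. By the Poincar\'e--Miranda Theorem, the $d$ determinants have a common zero in the box. So the crossing $v$ of $Q_1,\ldots,Q_d$ lies in the interior of $U$.

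By genericity, $\det(v,q^{(1)},H^0)\neq0$. On one of the cells $c^\pm(v)$, the function $\det(x,Q_1)$ has the opposite sign. The points of that cell near $v$ are therefore linked to $q^{(1)}$. Each cell arises from at most two crossings, and we use one of them to define its parent $q^{(1)}$. At most $n^{D-1}$ choices have a given $q^{(1)}$.
\end{proof}

Let $m\leq\theta n$. Choose a sequence of $m$ of these cells with distinct parents, which can be done in at least $(\theta n^D)^m$ ways. Put a new point in the open set of each cell, so that no minor of the matrix of old and new points vanishes. As markers, take the points $0,\Lambda e_1,\ldots,\Lambda e_d$ of the original space $\R^d$, with $\Lambda$ very large. Up to positive scaling, their homogeneous coordinates tend to the standard basis of $\R^{d+1}$. So the resulting extension is simple, and it records the sign of every minor. Different sequences of cells give different extensions, and these are the ones that we select.

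\begin{claim}
A shuffle of a selected extension determines the positions of its new points up to $n^C2^m$ possibilities.
\end{claim}
\begin{proof}
Guess the order and the signs of the coordinates. The minors of sizes $1$ and $2$ then show which points are positive and how each $\rho_j$ orders them. For each $j$ and each $k\neq d$, guess the two points of $B_k$ at which $\rho_j$ is extreme. There are at most $n^C$ guesses in all. They determine the sets $B_k$ for $k\neq d$, and also the set consisting of $B_d$ and the new points. Hence they determine which pairs in this last set are linked.

The values of $b_1$ on $B_d$ are distinct, so for large $t$ the values of $\rho_1$ on $B_d$ differ by factors greater than $8$. Each new point is linked to its parent, and the parents are distinct. So the linked pairs are exactly the $m$ pairs formed by a new point and its parent. It remains to guess which point of each pair is new.
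\end{proof}

We may now apply Lemma \ref{insert} to the family of tropical order types, with $M=\theta n^D$ and $Z=n^C2^m$. If $n$ is $K$-regular and $K\leq n$, take $m=\lfloor\theta n/(4K)\rfloor$ in \eqref{cooked}. This gives $T_n/R_n\leq n^C2^{-m}$, which is the second assertion of the theorem. That assertion is trivial when $K>n$ or $n$ is bounded.

For the first assertion, let $\gamma_T$ and $\gamma_R$ be the two upper limits. They are positive and finite by Theorems \ref{old} and \ref{lowerbound}. Fix $0<\varepsilon\leq\theta$ and take $m=\lfloor\varepsilon n\rfloor$. As $n\to\infty$,
\[R_{n+m+d+1}\leq e^{o(n)}\gamma_R^{n+m}(n+m)^{D(n+m)}\leq e^{o(n)}\gamma_R^{n+m}n^{D(n+m)}e^{2Dm}.\]
Substituting this into \eqref{raw} yields
\[\gamma_T\leq\gamma_R\left(\frac{2e^{2D}\gamma_R\,\varepsilon}{\theta}\right)^{\varepsilon}.\]
For small $\varepsilon$ the right side is less than $\gamma_R$, as required.

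\section{Proof of Theorem \ref{patternthm}}
In this section $d=2$. We first show that in a typical order type, a region with many crossings also has many points. We then find four large clusters in general position, and construct $\tau$ from them with a ruler.

A \emph{triangle} will mean one of the four open regions into which three nonconcurrent lines cut the projective plane.

\begin{defn}
Let $0<\theta\leq1$. A simple order type on $n$ points is \emph{$\theta$-sparse} if, in some generic realization, some triangle contains at least $\theta n^4$ crossings and at most $\theta n/(8K)$ points.
\end{defn}

\begin{lemma}\label{sparse}
If $n\geq4$ is $K$-regular, the proportion of simple order types on $n$ points that are $\theta$-sparse is at most $8(Kn^4)^3\,2^{-\theta n/(8K)}$.
\end{lemma}
\begin{proof}
Let $m=\lfloor\theta n/(8K)\rfloor$, and assume $m\geq1$. Shrink the triangle slightly, keeping its crossings, so that its vertices are finite and in general position with the points. Use the vertices as markers. Put each new point inside the triangle, in any of the at least $\theta n^4$ cells $c^+(v)$ that belong to its crossings.

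The order type of a shuffle shows which points lie in each of the four triangles determined by the markers. The correct triangle has at most $2m$ points, so we may take $Z=4\cdot4^m$. Now \eqref{cooked} bounds the proportion by $4(Kn^4)^32^{-m}$.
\end{proof}

The clusters will come from the following standard fact about well-separated pairs, a notion due to Callahan and Kosaraju \cite{CK}.

\begin{lemma}\label{split}
Let $0<\delta<\frac12$ and $b\geq1$. Let $Y$ be a set of $N\geq2$ points in the plane whose distances are all within a factor $2^b$ of each other. Then there are distinct $a,a'\in Y$ such that each of the two closed discs of radius $\delta|a-a'|$ about $a$ and $a'$ contains at least $c(\delta)N/b$ points of $Y$.
\end{lemma}
\begin{proof}
For some $r$, at least $N(N-1)/(b+1)$ ordered pairs have distance in $[r,2r)$. Tile the plane by squares of diameter $\delta r$, and call two squares adjacent if such a pair joins them. Each square is adjacent to at most $C(\delta)$ others. Let $N_S$ be the number of points in the square $S$, and let $\mu$ be the maximum of $\min(N_S,N_{S'})$ over adjacent squares. Summing over ordered pairs of adjacent squares,
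\[\frac{N(N-1)}{b+1}\leq\sum N_SN_{S'}\leq\mu\sum(N_S+N_{S'})\leq2C(\delta)\mu N.\]
Take $a,a'$ to be a pair joining two squares that attain $\mu$.
\end{proof}

We measure distance in the projective plane by the angle between lines of $\R^3$. The \emph{standard frame} consists of $e_1$, $e_2$, $e_3$ and $e_1+e_2+e_3$.

\begin{lemma}\label{frame}
Let $\delta_0>0$ and let $n$ be large. Let $P$ be a set of $n$ points in general position with integer coordinates of absolute value at most $2^b$. Then some projective transformation sends at least $c(\delta_0)n/b$ points of $P$ to within $\delta_0$ of each point of the standard frame.
\end{lemma}
\begin{proof}
Let $\delta$ be a small constant. The constants in our $O$-notation do not depend on it.

Let $v_p\in\mathbb Z^3$ be the homogeneous coordinates of $p$. As any three of these are independent, Forster's Theorem \cite{F} gives an invertible matrix $g$ such that the unit vectors $u_p=gv_p/|gv_p|$ satisfy $\sum_pu_pu_p^T=\frac n3I$.

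We first bound the condition number $\kappa$ of $g$. Any three of the vectors $v_p/|v_p|$ have determinant at least $2^{-O(b)}$ in absolute value. So all but two of them have a component of size at least $2^{-O(b)}$ along the first right singular vector of $g$. For these, the component of $u_p$ along the last left singular vector has size at most $2^{O(b)}/\kappa$. Hence $n/3\leq2+n2^{O(b)}/\kappa^2$, and $\kappa\leq2^{O(b)}$. In particular, the projective points $u_p$ are at distance at least $2^{-O(b)}$ from each other.

By the Cauchy--Binet formula, $\sum_{p,q,r}\det(u_p,u_q,u_r)^2=2n^3/9$. So at least $n^3/9$ ordered triples have determinant at least $\frac13$ in absolute value. Partition the projective plane into $C(\delta)$ sets of diameter at most $\delta$. Some triple of these sets contains $c(\delta)n^3$ such triples of points. Send one of these triples to $e_1,e_2,e_3$, by a linear map with condition number $O(1)$. We obtain clusters of $c(\delta)n$ points within $O(\delta)$ of each of $e_1,e_2,e_3$.

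Next we split the cluster at $e_3$. Write vectors as $(y,z)$ with $y\in\R^2$, and apply Lemma \ref{split} to this cluster in the chart $z=1$. We get points $a,a'$ and a distance $r=|a-a'|$ with $|a|=O(\delta)$ and $2^{-O(b)}\leq r=O(\delta)$. The map
\[(y,z)\mapsto(y-za,\ rz)\]
has condition number $2^{O(b)}$, and it has two further properties.
\begin{enumerate}
\item[(1)] It sends two sets of $c(\delta)n/b$ points to within $O(\delta)$ of $(0,1)$ and $(w,1)$ respectively, where $w$ is a unit vector.
\item[(2)] It sends each point $(y,z)$ with $|z|=O(|y|)$ to within $O(\delta)$ of $(y,0)$.
\end{enumerate}
We now have clusters near $e_1$, $e_2$, $e_3$ and $(w_1,w_2,1)$. By symmetry, assume that $|w_1|\geq1/\sqrt2$.

Split the cluster at $e_2$ in the same way, now with $y=(x_1,x_3)$ and $z=x_2$. In these coordinates we get clusters near $(0,1)$ and $(w',1)$ for a unit vector $w'$. By (2), the other three clusters go near the points $(y,0)$ with $y=(1,0)$, $(0,1)$ and $(w_1,1)$. These three directions make angles of more than $35^\circ$ with each other. So two of them, say $y$ and $y'$, make angles of at least $17^\circ$ with the line spanned by $w'$.

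The quadruple $(0,1),(w',1),(y,0),(y',0)$ therefore belongs to a fixed compact family of quadruples in general position. A linear map with condition number $O(1)$ takes it projectively to the standard frame. Choosing $\delta$ small in terms of $\delta_0$ proves the lemma.
\end{proof}

We can now prove the theorem. It is trivial if $K>n$ or $n$ is bounded, so assume otherwise.

In an affine chart, take three discs that no line meets simultaneously. In each disc, place a copy of $\tau$ and a copy of its mirror image, with rational coordinates. Every rational point can be obtained from the standard frame by repeatedly joining points and intersecting lines, by the classical von Staudt constructions \cite{RG}. So there is a list $z_1,\ldots,z_s$ of distinct points that begins with the standard frame and includes all six copies, in which each $z_i$ with $i>4$ is the intersection of two distinct lines spanned by four distinct earlier points.

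Working backwards through the list and using continuity, choose pairwise disjoint triangles $\Omega_i\ni z_i$ so small that the following hold.
\begin{enumerate}
\item[(a)] If the four points defining $z_i$ are moved within their triangles, the intersection point stays in $\Omega_i$.
\item[(b)] If the points of one of the six copies are moved within their triangles, the copy stays in its disc and keeps its order type.
\end{enumerate}
All of these choices depend only on $\tau$.

Let $\omega$ be a simple order type with integer coordinates of absolute value at most $2^b$. By Lemma \ref{frame} and a small perturbation, $\omega$ has a generic realization $P$ with a projective image $\phi(P)$ that has at least $\beta_4n$ points in each of $\Omega_1,\ldots,\Omega_4$, where $\beta_4=c/b$. For $i>4$, put $\beta_i=\beta_{i-1}^4/(8K)$. Then $\beta_s\geq(Kb)^{-C}$.

Suppose that $\omega$ is not $\beta_{i-1}^4$-sparse for any $4<i\leq s$. We claim that $\phi(P)$ has at least $\beta_in$ points in $\Omega_i$ for each $i>4$. By induction, each earlier triangle has at least $\beta_{i-1}n$ points. So by (a), the triangle $\phi^{-1}(\Omega_i)$ contains at least $\beta_{i-1}^4n^4$ crossings of $P$. As $\omega$ is not sparse, the claim follows.

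In particular, $\phi(P)$ meets every $\Omega_i$. One of the three discs misses the image under $\phi$ of the line at infinity. On this disc, $\phi^{-1}$ either preserves all orientations or reverses all of them. In either case, (b) shows that $\omega$ contains $\tau$.

So every order type counted in the theorem is $\beta_{i-1}^4$-sparse for some $i$. By Lemma \ref{sparse}, there are at most $8s(Kn^4)^3\,2^{-\beta_sn}R_n$ of them, which gives the stated bound.

\section{Proof of Theorem \ref{simplethm}}
The lower bound follows from Theorem \ref{old}. For the upper bound we may assume that $n\geq d+3$.

Call a set of $d+1$ points \emph{flat} if it lies on a hyperplane. Let $\mathcal A_k$ be the family of order types of $n$-point sequences in which every $d$ points are affinely independent, no $d+2$ points lie on a hyperplane, and exactly $k$ sets are flat. These families are disjoint, and $|\mathcal A_0|=R_n$.

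Take such a sequence $P$, and call a point \emph{free} if it is in no flat set. A free point $p$ lies in a cell of $P\setminus\{p\}$. Choose a point $z(p)$ in the relative interior of a facet of this cell. It lies on exactly one hyperplane $h(p)$ spanned by $P\setminus\{p\}$. It is not in the affine hull of any $d-1$ points of $P\setminus\{p\}$, since such a hull lies on at least two of these hyperplanes.

\begin{claim}
The hyperplane $h$ of a flat set equals $h(p)$ for at most two free points $p$.
\end{claim}
\begin{proof}
Fix a subset $F$ of $d-1$ points of the flat set. The hyperplanes through $F$ form a circle, on which we mark those spanned by $P$. Suppose that $h(p)=h$, and move a point along the segment from $p$ to $z(p)$. The hyperplane through $F$ and the moving point passes no marked hyperplane before it reaches $h$. So $F\cup\{p\}$ spans one of the two marked neighbors of $h$. As $p$ is free, it is the only point of $P\setminus F$ on that neighbor.
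\end{proof}

Thus there are at least $n-(d+3)k$ free points $p$ for which $h(p)$ contains only $d$ points of $P$. Moving such a point to $z(p)$ creates exactly one flat set and changes no other orientation, so it gives a member of $\mathcal A_{k+1}$. At most $d+1$ choices of $p$ create the same flat set. Conversely, a member of $\mathcal A_{k+1}$ arises from at most $2(k+1)$ members of $\mathcal A_k$, as we need only choose a flat set and its former orientation.

Put $\ell=\lfloor n/(d+3)\rfloor$. For $k<\ell$ we have shown that
\[2(k+1)|\mathcal A_{k+1}|\geq\frac{n-(d+3)k}{d+1}|\mathcal A_k|\geq(\ell-k)|\mathcal A_k|.\]
Hence $|\mathcal A_k|\geq\binom{\ell}{k}2^{-k}R_n$. Summing over $k$ gives $A_n\geq(3/2)^\ell R_n$, as required.

\section{Further Directions}
The exceptional values of $n$ in Theorems \ref{mainthm} and \ref{patternthm} would disappear if one knew that $R_{n+1}=O(n^DR_n)$. This would say that the average number of one-point extensions of an order type is comparable to the number of cells in a single realization. Individual order types can have exponentially many extensions (see \cite{ACGG}), so averaging is essential. We also do not know whether the upper limits in Theorem \ref{mainthm} are limits.

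Our proof of Theorem \ref{patternthm} uses the bound on the coordinates only to find the four clusters of Lemma \ref{frame}. Does almost every planar order type have some realization with four such clusters, each of size $n^{1-o(1)}$? This would answer the question of Goaoc and Welzl along a set of $n$ of density one. By Corollary \ref{noMT}, no estimate that loses an arbitrary exponential factor can answer their question.

\end{document}
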